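# Sharp improvements of the Jost–Liu bound and a Moore bound for Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Liu bounded the Ollivier curvature of an edge from below in terms of its two degrees and its number of triangles. Their bound is optimal for a single edge. We show that the same data give a much better bound on average over a finite graph. If ρ is the edge density and τ is the mean relative number of triangles per edge, then the mean curvature is at least
$$-2+(1-48\rho)\max\{3\tau,\ 8\rho+\tfrac53\tau\}.$$
The term 3τ is that of Jost and Liu. The second term is new, and the constants 8 and 5/3 are best possible. This follows from an exact inequality whose extremal graphs, for given density, are the blow-ups of projective planes. We also strengthen the Jost–Liu bound edge by edge, and find the exact minimum of the curvature for all given degrees and numbers of triangles and chordless quadrilaterals.

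## 1. Introduction

Graphs are simple, undirected and locally finite. Let $\mu_x$ be the uniform probability measure on the neighbourhood $N(x)$, and let $d_x=|N(x)|$. Ollivier's curvature [Ol] of an edge $xy$ is
$$\kappa(x,y)=1-W_1(\mu_x,\mu_y),$$
where $W_1$ is the transportation distance for the graph metric.

For an edge $xy$ with $b=d_x\ge d_y=a$, put
$$T=N(x)\cap N(y),\qquad X=N(x)\setminus(T\cup\{y\}),\qquad Y=N(y)\setminus(T\cup\{x\}).$$
Then $t=|T|$ is the number of triangles on the edge, $|X|=b-1-t$ and $|Y|=a-1-t$. Put
$$A=1-\frac1a-\frac1b-\frac ta,\qquad B=1-\frac1a-\frac1b-\frac tb .$$

### 1.1 Known results

The main theorem of Jost and Liu [JL], which extends a bound of Lin and Yau [LY], is
$$\kappa(x,y)\ \ge\ \frac tb-A_+-B_+ . \tag{1}$$

Bhattacharya and Mukherjee [BM] proved a lower bound using matchings. Topping et al. [To] used quadrilaterals to bound the Lin–Lu–Yau curvature. The strongest bound of this form that I know is due to Micaletto and Nigrelli [MN, Theorem 4.3]. If $M$ is the size of a maximum matching between $X$ and $Y$, then
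$$\kappa(x,y)\ \ge\ \frac tb-\Big(A-\frac Mb\Big)_+-\Big(B-\frac Mb\Big)_+ . \tag{2}$$
Given the whole neighbourhood of the edge, one also has the algorithmic bound of Gu, Zhang and Sun [GZS] and Micaletto's exact minimum-cut formulation [Mi].

The order of the graph enters the results of Hehl [He] and of Chen, Liu and You [CLY]. They give the sign of the Lin–Lu–Yau curvature when the minimum degree is at least about $2n/3$, or when the graph is nearly complete. Münch [Mü] bounds a weighted mean of the curvature from above.

### 1.2 The bound for a single edge

Let $q$ and $r$ be the numbers of pairs in $X\times Y$ at distance 1 and 2, respectively. Thus $q$ counts the chordless quadrilaterals through $xy$, and each of the $r$ pairs lies on a pentagon through $xy$.

A *packing* is a function $\pi:X\times Y\to[0,\infty)$ with total weight at most $1/b$ at each vertex of $X$ and at most $1/a$ at each vertex of $Y$.

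**Theorem A.** Let $xy$ be an edge of a locally finite graph.

(i) If a packing has weight $Q$ on pairs at distance 1 and weight $R$ on pairs at distance 2, then
$$\kappa(x,y)\ge \frac tb-(A-Q-R)_+-(B-Q)_+ .$$

(ii) If $X\neq\emptyset$, then
$$\kappa(x,y)\ge \frac tb-\Big(A-\frac{q+r}{a|X|}\Big)_+-\Big(B-\frac{q}{a|X|}\Big)_+ .$$
This is attained for all $0\le t<a\le b$ and all multiples $q,r\ge0$ of $|X|$ with $q+r\le|X||Y|$.

(iii) For all $0\le t<a\le b$ and $0\le q\le |X||Y|$, the minimum of $\kappa$ over all edges with parameters $(a,b,t,q)$ is exactly $\frac tb-(A-\Gamma)_+-(B-\Gamma)_+$. Here
$$\Gamma=\min\Big\{\frac ib+\frac ja:\ (|X|-i)(|Y|-j)\le |X||Y|-q\Big\},$$
where $i$ and $j$ are integers with $0\le i\le|X|$ and $0\le j\le|Y|$.

The zero packing gives (1), and weight $1/b$ on a maximum matching gives (2). Part (i) is an elementary extension of the transport plan in [JL]. The new content is the optimal counting bounds (ii) and (iii). For example, on $K_{a,b}$ they give the true value 0, while (1) and (2) both tend to $-2$ when $1\ll a\ll b$.

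### 1.3 The main results

Let $G$ be a finite graph with $n$ vertices and $m\ge1$ edges. It need not be regular or connected. Put $d=2m/n$ and $\rho=d/n$. Define three averages over the edges $xy$:

- $\bar\kappa$ is the mean of $\kappa(x,y)$;
- $\tau$ is the mean of $t/b$;
- $\nu$ is the mean number of vertices within distance 2 of $x$ or of $y$, so that $\nu\le n$.

Since $A\le B\le 1-t/b$, inequality (1) gives
$$\bar\kappa\ge-2+3\tau. \tag{3}$$
For regular graphs and for triangle-free graphs, the mean of the right side of (1) is at most $-2+4/d+3\tau$.

The *blow-up* $H[s]$, for $s\ge1$, replaces each vertex of $H$ by an independent set of size $s$ and each edge by a complete bipartite graph.

**Theorem B.** Let $k\ge24$ be real, and suppose that $\nu\le 2d\,(k-1+1/k)$. Then
$$\boxed{\ \bar\kappa\ \ge\ -2+\frac4k+\frac53\Big(1-\frac{24}k\Big)\tau\ } \tag{4}$$
Equality holds if and only if $k$ is an integer and $G$ is a blow-up of a $k$-regular graph of girth at least 6.

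In particular, (4) holds whenever
$$m\ \ge\ \frac{k\,n^2}{4(k^2-k+1)} . \tag{5}$$
Under (5), equality holds if and only if $G$ is a blow-up of the incidence graph of a projective plane of order $k-1$.

The quantities $\rho$ and $\tau$ depend only on the degrees and triangle counts, which are the data used in (1). The next theorem determines, to first order, the best bound in terms of $\rho$ and $\tau$ throughout the range $\sqrt n\ll d\ll n$.

**Theorem C.** Put $\Phi(\rho,\tau)=\max\{3\tau,\ 8\rho+\frac53\tau\}$. Every finite graph with an edge satisfies
$$\bar\kappa+2\ \ge\ (1-48\rho)\,\Phi(\rho,\tau).$$
Conversely, let $\rho_n>0$ and $\tau_n\ge0$ satisfy $\rho_n\to0$, $n\rho_n^2\to\infty$ and $\sup\tau_n<1$. Then there are graphs on $n$ vertices with
$$\rho=(1+o(1))\rho_n,\qquad \tau=\tau_n+o(\tau_n+\rho_n),\qquad \bar\kappa+2=(1+o(1))\,\Phi(\rho_n,\tau_n).$$

So in this range the Jost–Liu bound (3) is asymptotically optimal for $\tau\ge6\rho$, and the new bound takes over below that threshold. For triangle-free graphs, the gain over the trivial value $-2$ rises from at most $4/d$ to $(8-o(1))d/n$. This is an improvement by an unbounded factor.

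**Corollary D.** Let $k\ge24$. A graph with minimum degree at least 2 and at most $2(k^2-k+1)$ vertices has $\bar\kappa\ge-2+4/k$. Equality holds exactly for incidence graphs of projective planes of order $k-1$.

Theorem B has no edge-by-edge version: a bridge between two large cliques has curvature close to $-2$. I do not claim that the threshold 24 is optimal, but some threshold is needed. The Petersen graph has $\kappa\equiv-1/3$ and $\tau=0$, and it satisfies (5) with $k=9/4$.

**Method.** We choose an optimal Kantorovich potential for each edge and compare the potentials of edges that share a vertex. Integer potentials appear in [BM], and their three-level form in [Mi]. The comparison lets us run a Moore-type count, in the spirit of [AHL] and [ES], in graphs that may contain many short cycles.

We use Kantorovich duality throughout: $W_1(\mu_x,\mu_y)$ is the maximum of $\sum f\,(\mu_y-\mu_x)$ over 1-Lipschitz functions $f$.

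## 2. Proof of Theorem A

By duality, $W_1$ depends only on $\mu_x-\mu_y$, so we may cancel the common mass. What remains is

- a supply of $1/b$ at each vertex of $X\cup\{y\}$;
- a demand of $1/a$ at each vertex of $Y\cup\{x\}$;
- a demand of $1/a-1/b$ at each vertex of $T$.

The total mass is $1-t/b$. The supply of $X$ is $B+1/a$, the demand of $Y$ is $A+1/b$, and the demand of $T$ is $B-A$.

Define the *excess* of a plan as its cost for the cost function $\operatorname{dist}-1$. Then $\kappa(x,y)$ equals $t/b$ minus the least excess. Mass leaving $y$ or entering $x$ has no excess.

**(i)** If $B\le0$, send all the supply of $X$ to $x$, and meet the remaining demand from $y$. The excess is 0.

If $B>0$, move mass from $X$ to $T\cup Y$ in the following order, stopping as soon as the total reaches $B$:

1. use $\pi$ on pairs at distance 1;
2. use $\pi$ on pairs at distance 2;
3. send unused supply to $T$, over distance at most 2;
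4. send unused supply to $Y$, over distance at most 3.

The total does reach $B$, because the supply of $X$ and the demand of $T\cup Y$ both exceed $B$. Send the remaining supply $1/a$ of $X$ to $x$, and meet the remaining demand $1/b$ from $y$.

Stages 2–4 together move mass $(B-Q)_+$. Stage 4 moves mass $(B-Q-R-(B-A))_+=(A-Q-R)_+$. The excess is at most the sum of these two numbers, which proves (i).

**The lower bounds in (ii) and (iii).** Since $|Y|/a\le|X|/b$, the constant function $\pi=1/(a|X|)$ is a packing. This gives the bound in (ii).

Give the vertices of $X$ weight $1/b$ and those of $Y$ weight $1/a$. By the max-flow min-cut theorem, the largest possible $Q$ is the least weight of a vertex cover of the edges between $X$ and $Y$. A cover with $i$ vertices in $X$ and $j$ in $Y$ leaves $(|X|-i)(|Y|-j)$ pairs uncovered, and all of these are non-adjacent. Its weight is therefore at least $\Gamma$. This gives the bound in (iii).

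**Sharpness.** Start with an edge $xy$ and disjoint sets $T,X,Y$ of the required sizes. Join $x$ to $T\cup X$ and $y$ to $T\cup Y$. Choose disjoint sets $E_1,E_2\subseteq X\times Y$. Join each pair of $E_1$ by an edge, and each pair of $E_2$ by a path of length 2 with its own new midpoint. All other pairs in $X\times Y$ are then at distance 3, and all pairs in $X\times T$ are at distance 2.

Every plan moves at least $B$ from $X$ to $T\cup Y$, and at least $A$ from $X$ to $Y$. Suppose that $E_1$ has a vertex cover of weight $\Gamma_1$ and that $E_1\cup E_2$ has one of weight $\Gamma_2$. Then mass at least $(B-\Gamma_1)_+$ travels distance at least 2, and mass at least $(A-\Gamma_2)_+$ travels distance 3. Hence
$$\kappa(x,y)\le \frac tb-(A-\Gamma_2)_+-(B-\Gamma_1)_+ .$$

For (ii), take $E_1=X\times Y_1$ and $E_2=X\times Y_2$, where $Y_1,Y_2\subseteq Y$ are disjoint sets of sizes $q/|X|$ and $r/|X|$. For (iii), fix $i$ vertices of $X$ and $j$ vertices of $Y$, with $(i,j)$ attaining $\Gamma$. Let $E_1$ consist of any $q$ pairs that meet these vertices, and let $E_2=\emptyset$. ∎

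## 3. Proof of inequality (4)

### 3.1 Labels

**Lemma 1.** For each edge $xy$ there are maps $\ell_{xy}:N(x)\to\{0,1,2\}$ and $\ell_{yx}:N(y)\to\{0,1,2\}$ with the following properties.

- **(L1)** $\displaystyle \kappa(x,y)+2=\frac1{d_x}\sum_{z\in N(x)}\ell_{xy}(z)+\frac1{d_y}\sum_{w\in N(y)}\ell_{yx}(w)$.
- **(L2)** $\ell_{xy}(z)+\ell_{yx}(w)\ge3-\operatorname{dist}(z,w)$ for all $z\in N(x)$ and $w\in N(y)$.
- **(L3)** If $z\in N(x)\cap N(y)$, then $\{\ell_{xy}(z),\ell_{yx}(z)\}=\{1,2\}$.

*Proof.* The statement is symmetric, so assume $d_x\ge d_y$. We work in the component of $xy$. The function $\mu_y-\mu_x$ is negative on $Z=N(x)\setminus N(y)$, which contains $y$, and is nonnegative elsewhere.

There is an optimal integer-valued potential. Indeed, if $f$ is optimal, then the functions $\lfloor f+\theta\rfloor$ for $\theta\in[0,1)$ are 1-Lipschitz and have average $f$, so one of them is optimal. Call it $f_0$, and normalise it so that $\min_Zf_0=0$. Now define
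$$f(w)=\min_{z\in Z}\big(f_0(z)+\operatorname{dist}(z,w)\big).$$
This function is 1-Lipschitz, equals $f_0$ on $Z$, and is at least $f_0$ elsewhere. So it is also optimal.

We have $f\ge0$ everywhere, and $f\ge1$ outside $Z$, in particular on $N(y)$. Since $f$ vanishes at some vertex of $N(x)$, we have $f\le2$ on $N(x)$ and $f\le3$ on $N(y)$.

Put $\ell_{xy}=f$ and $\ell_{yx}=3-f$. Optimality gives (L1), and the Lipschitz property gives (L2). The two labels of a common neighbour sum to 3, which gives (L3). ∎

Fix such labels for all edges. Call a pair $(y,z)\in N(x)^2$, where $y=z$ is allowed,

- *open at $x$* if $\ell_{xy}(z)=\ell_{xz}(y)=0$;
- *closed at $x$* if $\ell_{xy}(z)=\ell_{xz}(y)=2$;
- *mixed at $x$* otherwise.

All three relations are symmetric. Let $O_x(y)$, $C_x(y)$ and $M_x(y)$ be the sets of $z$ for which $(y,z)$ is open, closed and mixed at $x$, respectively. For a directed edge $e=(x,y)$, write $\bar e=(y,x)$ and
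$$g_e=\frac{|O_x(y)|}{d_x},\qquad c_e=\frac{|C_x(y)|}{d_x},\qquad \beta_e=\frac{|M_x(y)|}{d_x}.$$
Thus $g_e+c_e+\beta_e=1$. Let $\mathbb E$ denote the average over the $2m$ directed edges.

If $w\in O_y(x)$, then $\ell_{yx}(w)=0$, and (L2) gives $\ell_{xy}(y)=2$. So $g_{\bar e}>0$ implies $c_e>0$. We may therefore define
$$F_e=1-\beta_{\bar e}+\frac{g_eg_{\bar e}}{c_e}.$$
Here and below, a fraction with numerator zero is read as zero.

### 3.2 Curvature and triangles

**Lemma 2.** We have $\bar\kappa+2=4\,\mathbb E c_e+\gamma$, where $\gamma\ge\max\{\mathbb E\beta_e,\ \frac53\tau\}$. If there are no mixed pairs, then $\gamma=0$.

*Proof.* Summing (L1) over the edges gives
$$m(\bar\kappa+2)=\sum_x\ \sum_{(y,z)\in N(x)^2}\frac{\ell_{xy}(z)}{d_x}. \tag{6}$$
Open pairs contribute 0. Closed pairs contribute $2\sum_ec_e=4m\,\mathbb Ec_e$. Define $m\gamma$ to be the contribution of the mixed pairs. A mixed pair has $\ell_{xy}(z)+\ell_{xz}(y)\ge1$, so $m\gamma\ge\frac12\sum_e\beta_e=m\,\mathbb E\beta_e$.

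A triangle $xyz$ contributes
$$\omega=\frac1{\max(d_x,d_y)}+\frac1{\max(d_x,d_z)}+\frac1{\max(d_y,d_z)}$$
to $m\tau$. It also determines six terms of (6), two at each corner, and different triangles determine different terms. It suffices to show that its mixed corners contribute at least $\frac53\omega$.

By (L3), no corner is open. If all three corners are mixed, then by (L3) they contribute at least $3\omega$.

Otherwise some corner is closed, say the one at $x$. By (L3), $\ell_{yx}(z)=\ell_{zx}(y)=1$, so the corners at $y$ and $z$ are mixed. Assume $d_y\le d_z$. By (L3) for the edge $yz$, these two corners contribute
$$\frac{1+\ell_{yz}(x)}{d_y}+\frac{1+\ell_{zy}(x)}{d_z}\ \ge\ \frac2{d_y}+\frac3{d_z}\ \ge\ \frac53\Big(\frac1{d_y}+\frac2{d_z}\Big)\ \ge\ \frac53\,\omega .\qquad∎$$

### 3.3 Counting vertices

**Lemma 3.** We have $\big(\mathbb E\sqrt{F_e}\big)^2\le \nu/(2d)$.

*Proof.* For $e=(x,y)$, let $D_e$ be the set of vertices at distance 2 from $x$ and distance 3 from $y$. For any vertex $w$, put
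$$P(e,w)=\{z\in O_x(y):\ w\in O_z(x)\}.$$

Suppose $z\in P(e,w)$. Then $\ell_{xz}(y)=\ell_{zx}(w)=0$, so (L2) for the edge $xz$ gives $\operatorname{dist}(y,w)\ge3$. As $y,x,z,w$ is a walk, it follows that $w\in D_e$.

Suppose also $z'\in P(e,w)$. Then $z'$ is adjacent to $w$, so (L2) gives $\ell_{xz}(z')=2$. In the same way $\ell_{xz'}(z)=2$. Thus
$$P(e,w)\subseteq C_x(z)\quad\text{for every } z\in P(e,w). \tag{7}$$
Consequently
$$|D_e|\ \ge\ \sum_w\sum_{z\in P(e,w)}\frac1{|C_x(z)|}\ =\ \sum_{z\in O_x(y)}\frac{|O_z(x)|}{|C_x(z)|}. \tag{8}$$
Sum over $y\in N(x)$. Each $z$ occurs $|O_x(z)|$ times, so
$$\sum_{y\in N(x)}|D_{(x,y)}|\ \ge\ \sum_{z\in N(x)}d_z\,\frac{g_{(x,z)}\,g_{(z,x)}}{c_{(x,z)}}.$$
Summing over $x$ gives $\mathbb E|D_e|\ge\mathbb E[d_y\,g_eg_{\bar e}/c_e]$, where $y$ denotes the head of $e$.

By (L3), each common neighbour of $x$ and $y$ lies in $M_x(y)$ or in $M_y(x)$. Hence
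$$|N(x)\cup N(y)|\ge d_x(1-\beta_e)+d_y(1-\beta_{\bar e}).$$
The sets $N(x)\cup N(y)$, $D_e$ and $D_{\bar e}$ are disjoint, and all their vertices are within distance 2 of $x$ or $y$. Therefore $\nu\ge2\,\mathbb E[d_yF_e]$.

Finally, $\mathbb E[1/d_y]\le n/(2m)=1/d$, with equality exactly when there are no isolated vertices. By Cauchy–Schwarz,
$$\big(\mathbb E\sqrt{F_e}\big)^2\le\mathbb E[d_yF_e]\ \mathbb E[1/d_y]\le\frac{\nu}{2d}.\qquad∎$$

### 3.4 A tangent-line inequality

Put
$$\varphi=\sqrt{k-1+1/k},\qquad K=\frac{k^2-1}2,\qquad K'=3k-3+\frac1k .$$
Note that $K'<3k-3/k=6K/k$.

**Lemma 4.** For a directed edge $e$, put $c=(c_e+c_{\bar e})/2$ and $\beta=(\beta_e+\beta_{\bar e})/2$. Then
$$\varphi\,\frac{\sqrt{F_e}+\sqrt{F_{\bar e}}}2\ \ge\ \varphi^2+K\Big(\frac1k-c\Big)-K'\beta .$$
If $\beta=0$ and equality holds, then $c_e=c_{\bar e}=1/k$.

*Proof.* Let $\sigma=1/k$ and $\psi(\xi)=(1-\xi)/\sqrt\xi$. Then $\varphi^2=1+\psi(\sigma)^2$. The function $\psi$ is strictly convex. Also $\log\psi$ is strictly convex on $(0,\frac14]$, since its second derivative is $\frac1{2\xi^2}-\frac1{(1-\xi)^2}$.

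The tangent line to $\psi$ at $\sigma$ is
$$L(\xi)=L_0\Big(1-\frac \xi{\xi_0}\Big),\qquad L_0=\frac{3-\sigma}{2\sqrt\sigma},\qquad \xi_0=\frac{\sigma(3-\sigma)}{1+\sigma}<\frac18 .$$
Put $h_e=\sqrt{g_eg_{\bar e}/c_e}$ and $h=(h_e+h_{\bar e})/2$. We claim that
$$h\ge L(c)-2L_0\beta. \tag{9}$$

If $c>\xi_0$, the right side is negative, so (9) holds strictly.

Suppose $c\le\xi_0$, and put $\theta=1-2\beta/(1-2c)\le1$. Since $0\le L(c)\le L_0(1-2c)$, we have $\theta L(c)\ge L(c)-2L_0\beta$. So it suffices to prove $h\ge\theta L(c)$, and we may assume $\theta>0$. As $c_e\le2c$,
$$g_e=1-c_e-\beta_e\ge(1-c_e)\Big(1-\frac{\beta_e}{1-2c}\Big)>0,$$
and likewise for $\bar e$. Hence $c_e,c_{\bar e}\in(0,\frac14]$ and $g_eg_{\bar e}\ge\theta(1-c_e)(1-c_{\bar e})$. By the AM–GM inequality and the convexity of $\log\psi$,
$$h^2\ge h_eh_{\bar e}\ge\theta\,\psi(c_e)\psi(c_{\bar e})\ge\theta\,\psi(c)^2 .$$
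So $h\ge\sqrt\theta\,\psi(c)\ge\theta L(c)$, which proves (9). If $\beta=0$, the two strict convexity statements show that equality in (9) forces $c_e=c_{\bar e}=\sigma$.

By Cauchy–Schwarz in the plane,
$$\varphi\sqrt{F_e}\ \ge\ \sqrt{1-\beta_{\bar e}}+\psi(\sigma)h_e\ \ge\ 1-\beta_{\bar e}+\psi(\sigma)h_e .$$
Average this over $e$ and $\bar e$, and apply (9). The resulting lower bound is
$$1+\psi(\sigma)^2-\psi(\sigma)\psi'(\sigma)(\sigma-c)-\big(1+2L_0\psi(\sigma)\big)\beta .$$
Since $-\psi(\sigma)\psi'(\sigma)=K$ and $1+2L_0\psi(\sigma)=K'$, the lemma follows. ∎

### 3.5 Conclusion

The hypothesis of Theorem B says that $\nu/(2d)\le\varphi^2$. Lemmas 3 and 4 give
$$\varphi^2\ \ge\ \varphi\,\mathbb E\sqrt{F_e}\ \ge\ \varphi^2+K\Big(\frac1k-\mathbb Ec_e\Big)-K'\,\mathbb E\beta_e . \tag{10}$$
Since $K'<6K/k$, it follows that
$$\mathbb Ec_e\ge\frac1k-\frac6k\,\mathbb E\beta_e, \tag{11}$$
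with strict inequality if $\mathbb E\beta_e>0$. By Lemma 2 and $k\ge24$,
$$\bar\kappa+2=4\,\mathbb Ec_e+\gamma\ \ge\ \frac4k+\Big(1-\frac{24}k\Big)\gamma\ \ge\ \frac4k+\frac53\Big(1-\frac{24}k\Big)\tau .$$
This is (4). Condition (5) is equivalent to $n\le2d\varphi^2$, so it implies the hypothesis. ∎

## 4. Equality in Theorem B

### 4.1 Blow-ups attain equality

We prove a slightly more general estimate, which is needed again in Section 5. Let $H$ be $k$-regular with girth at least 6. Form $H[s]$, and turn some of its classes into cliques. Put $\varepsilon_x=1$ if the class of $x$ was chosen, and $\varepsilon_x=0$ otherwise.

Let $xy$ be an edge between two classes. Define $f$ to be

- 1 on the class of $x$ and 2 on the class of $y$;
- 0 on the other classes adjacent to the class of $x$;
- 3 on the other classes adjacent to the class of $y$.

As $H$ has girth at least 6, $f$ is well defined and 1-Lipschitz on its domain, which contains $N(x)\cup N(y)$. All degrees are at least $ks$, so
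$$\kappa(x,y)+2\ \le\ \sum f\mu_x+\sum(3-f)\mu_y\ \le\ \frac{4+\varepsilon_x+\varepsilon_y}{k}. \tag{12}$$

For $G=H[s]$ we have $d=ks$, $\tau=0$ and $\nu=2s(k^2-k+1)=2d\varphi^2$. So (4) applies, and (12) shows that it is an equality.

### 4.2 There are no other equality cases

Suppose equality holds in (4). By the strictness in (11), there are no mixed pairs. Hence $\gamma=\tau=0$ and $\mathbb Ec_e=1/k$, and both inequalities in (10) are equalities.

Lemma 4 now gives $c_e=1/k$ for every $e$, so $F_e=\varphi^2$ is constant. Equality also holds throughout the proof of Lemma 3. Thus $G$ has no isolated vertices, $G$ is $d$-regular, and (8) is an equality for every $e$. The last fact means that every inclusion (7) is an equality. Put $s=d/k$. Every set $C_x(z)$ has $s$ elements, and every set $O_x(z)$ has $d-s>0$ elements.

Take an edge $xz$ and any $w\in O_z(x)$. Choose $y\in O_x(z)$ and put $e=(x,y)$. Then $z\in P(e,w)=C_x(z)$. Every $z'\in C_x(z)$ lies in $P(e,w)$, so it is adjacent to $w$ and satisfies $C_x(z')=C_x(z)$. Thus being closed at $x$ is an equivalence relation on $N(x)$, and
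$$z'\in C_x(z)\ \Longrightarrow\ O_z(x)\subseteq N(z'). \tag{13}$$
We also have
$$w\in O_z(x)\ \text{ and }\ z'\in N(x)\cap N(w)\ \Longrightarrow\ z'\in C_x(z), \tag{14}$$
because (L2) gives $\ell_{xz}(z')=2$ and no pair is mixed.

We claim that $C_x(z)$ is exactly the set of vertices with the same neighbourhood as $z$. Let $z'\in C_x(z)$, and pick $w\in O_z(x)$. By (13), $z'$ is adjacent to $w$. By (14) with $x$ and $w$ exchanged, $z'\in C_w(z)$. So (13) gives $O_z(w)\subseteq N(z')$. Since $x$ and $w$ are inequivalent at $z$, we have $O_z(x)\cup O_z(w)=N(z)$. Hence $N(z)\subseteq N(z')$, and regularity gives $N(z)=N(z')$. Conversely, if $N(z')=N(z)$, then (14) gives $z'\in C_x(z)$. This proves the claim.

So the classes of vertices with equal neighbourhoods all have size $s$, and $G=H[s]$ for a $k$-regular graph $H$. In particular $k$ is an integer. Two neighbours of a vertex form an open pair exactly when they lie in different classes. A non-backtracking walk of length 3 in $H$ therefore lifts to a walk $y,x,z,w$ with $\ell_{xz}(y)=\ell_{zx}(w)=0$. By (L2), $\operatorname{dist}(y,w)=3$. Thus $H$ has no cycle of length 3, 4 or 5.

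If (5) holds as well, then $n\le2d\varphi^2=\nu\le n$, so $H$ has exactly $2(k^2-k+1)$ vertices. The $k$-regular graphs of girth at least 6 with this many vertices are precisely the incidence graphs of projective planes of order $k-1$ [Si]. Their blow-ups satisfy (5) with equality. This completes the proof of Theorem B. ∎

**Proof of Corollary D.** When all degrees are at least 2, inequality (1) gives $\kappa(x,y)+2\ge2/d_x+2/d_y$. Hence $\bar\kappa+2\ge4/d$, which exceeds $4/k$ if $d<k$. If $d\ge k$, then $n\le2(k^2-k+1)\le2d\varphi^2$, so (5) holds and Theorem B applies. In the equality case, the bound on $n$ forces $s=1$. ∎

## 5. Proof of Theorem C

**The lower bound.** This is trivial if $\rho\ge1/48$. Otherwise take $k=1+1/(2\rho)>24$. Then $n=2d(k-1)\le2d\varphi^2$, and (4) gives
$$\bar\kappa+2\ \ge\ \frac{8\rho}{1+2\rho}+\frac53(1-48\rho)\tau\ \ge\ (1-48\rho)\Big(8\rho+\frac53\tau\Big).$$
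Together with (3), this proves the bound.

In view of this bound, it remains to construct graphs with the stated $\rho$ and $\tau$ and with $\bar\kappa+2\le(1+o(1))\Phi(\rho_n,\tau_n)$.

**The basic construction.** By the prime number theorem, choose $k=(1+o(1))/(2\rho_n)$ with $k-1$ prime. Let $H$ be the incidence graph of a projective plane of order $k-1$. It has $n_H=2(k^2-k+1)=o(n)$ vertices, because $n\rho_n^2\to\infty$. Put $s=\lfloor n/n_H\rfloor$, so that $s\to\infty$.

Given $\lambda=\lambda_n\in[0,1]$, turn $\lfloor\lambda n_H\rfloor$ classes of $H[s]$ into cliques. Add $o(n)$ isolated vertices to reach order $n$. All nonzero degrees are $(1+o(1))ks$, so $\rho=(1+o(1))\rho_n$. There are two kinds of edges.

- Edges inside classes form a fraction $(\lambda+o(1))/k$ of all edges. They have $t/b=1-o(1)$ and $\kappa+2\le3$.
- An edge $xy$ between classes has $t=(\varepsilon_x+\varepsilon_y)(s-1)$ and satisfies (12). Since $H$ is regular, the mean of $\varepsilon_x+\varepsilon_y$ over these edges is $2\lambda+o(1)$.

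Hence $\tau=(3\lambda+o(1))/k$ and $\bar\kappa+2\le(4+5\lambda+o(1))/k$. In terms of $\rho_n$,
$$\tau=(6\lambda+o(1))\rho_n,\qquad \bar\kappa+2\le(8+10\lambda+o(1))\rho_n. \tag{15}$$

**The case $\tau_n\le6\rho_n$.** Take $\lambda=\tau_n/(6\rho_n)$. Then (15) gives $\tau=\tau_n+o(\rho_n)$ and $\bar\kappa+2\le8\rho_n+\frac53\tau_n+o(\rho_n)$, as required.

**The case $\tau_n>6\rho_n$.** By continuity, choose $\theta\in[0,\tau_n]$ with
$$\theta+6(1-\theta)^2\rho_n=\tau_n .$$
Take a clique on $\lceil n\sqrt{\theta\rho_n}\,\rceil=o(n)$ vertices. On the remaining vertices, use the basic construction with $\lambda=1$ and density $(1-\theta)\rho_n$. This is allowed because $1-\theta$ is bounded away from 0.

Put $m_0=\rho_nn^2/2$. For the clique, both the number of edges and the sum of $t/b$ equal $\theta m_0+O(n)=(\theta+o(\rho_n))m_0$, and each edge has $\kappa+2\le3$. The other part has $(1-\theta+o(1))m_0$ edges. So the disjoint union has $\rho=(1+o(1))\rho_n$, and (15) gives
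$$\tau=(1+o(1))\tau_n,\qquad \bar\kappa+2\le(1+o(1))\big(3\theta+18(1-\theta)^2\rho_n\big)=(3+o(1))\tau_n .\qquad∎$$

**Remark.** The Lin–Lu–Yau curvature satisfies $\kappa_{\rm LLY}\ge\kappa$, by concavity of the curvature in the idleness parameter [LLY]. So every lower bound in this paper also holds for $\kappa_{\rm LLY}$. The test function in (12) has $f(y)-f(x)=1$, so (12) holds for $\kappa_{\rm LLY}$ too. Hence Theorem B holds for the mean Lin–Lu–Yau curvature, with the same equality cases.
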